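\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vm}{\bm{m}}
\newcommand{\vx}{\bm{x}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{A Sharp Threshold Between Convergence and Chaos\\ in Autobidding Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Autobidders with return-on-spend constraints can cycle in second-price auctions, and recent work shows that particular update rules can even be chaotic. We show that the cause lies in the auction rather than in the update rule, and we determine which auctions are affected. The deciding quantity is the elasticity of the winner's payment with respect to its own bid.

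If this elasticity is below $1/2$ anywhere, there is one finite market with twelve bidders in which \emph{every} responsive algorithm is chaotic. Responsive algorithms are those that follow persistent feedback. They include gradient descent, mirror descent, optimistic and momentum methods, and PID control, at all sufficiently small learning rates. Under the same condition, predicting the long-run bids is $\PSPACE$-hard, by a single reduction that works for all these algorithms. This answers a question of Anagnostides, Gemp, Piliouras, and Spendlove (2026). If instead the elasticity is above $1/2$ everywhere, then in every market without ties all bounded dynamics that follow the sign of the feedback converge.

In particular, when the winner pays $\alpha$ times its own bid plus $1-\alpha$ times the second price, the transition is exactly at $\alpha=1/2$. For $\alpha>0$, the worst-case ratio by which a bid can keep oscillating is exactly $\max\{1,(1-\alpha)/\alpha\}$.
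\end{abstract}

\tableofcontents
\clearpage

\section{Introduction}

Much of online advertising is bought by \emph{autobidders}~\citep{survey}. An advertiser states a \emph{return-on-spend (RoS)} target, and a program tries to win as much value as the target allows. The usual design bids a multiple of the advertiser's value and adjusts the multiplier by feedback: up when the constraint has slack, and down when it is violated. Each bidder sets the prices of the others, so these feedback loops form one large dynamical system.

This system need not settle. \citet{leme} proved that the most natural continuous-time rule converges with two bidders, and found cycles and quasiperiodic motion with more. \citet{chaos} showed that the same rule approximately simulates Chua's circuit, with numerical evidence that the chaos survives the approximation. They also proved that discrete-time mirror descent can be chaotic when the learning rate is large. They asked whether the long-term behavior of autobidding dynamics is computationally intractable, and proposed turning to its statistical properties.

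These results concern specific update rules, and so they leave open what a platform can do about the problem. It could lower the learning rates, give different bidders different rates, or add damping or optimism. It could also change the auction. \emph{Which of these changes makes the market predictable?}

\subsection{Our results: a threshold at one half}

We consider auctions in which the highest bidder wins and pays $\pi(b,p)$, where $b$ is its bid and $p$ is the highest competing bid or reserve price. The rule $\pi$ is monotone and independent of the unit of currency. The main examples are the mixtures
\[
\pi_\alpha(b,p)=\alpha b+(1-\alpha)p,
\]
which run from the second-price auction ($\alpha=0$) to the first-price auction ($\alpha=1$). Let $e=\partial\log\pi/\partial\log b$ be the elasticity of the payment with respect to the winner's bid.

We do not fix an update rule. We call a trajectory \emph{responsive} if, up to a small tolerance, a multiplier rises while its constraint has clear slack and falls while it is clearly violated (Definition~\ref{def:resp}). Nothing is assumed about the relative speeds of the bidders.

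\begin{theorem}[Informal]
If $e<1/2$ at some point, then
\begin{enumerate}
\item there is a finite market with twelve bidders in which every responsive algorithm that depends continuously on its initial condition is chaotic (Theorem~\ref{thm:chaos}), and
\item predicting a long-run multiplier to constant accuracy is $\PSPACE$-hard, whichever responsive algorithm the bidders use (Theorem~\ref{thm:pspace}).
\end{enumerate}
If $e>1/2$ at every point, then in every market without ties, all bounded dynamics that follow the sign of the feedback converge (Theorem~\ref{thm:conv}). Statement (a) fails whenever $e\ge1/2$ at every point (Corollary~\ref{cor:iff}).
\end{theorem}

\subsubsection{Below the threshold}

The market in (a) is chosen before the algorithm, and the conclusion survives every small perturbation of the values. It therefore gives a proof of chaos, without numerics, for the continuous-time system of \citet{leme}. It also gives chaos in discrete time at arbitrarily small learning rates. The oscillations are large: in a second-price auction, they can nearly fill any prescribed compact interval of multipliers above $1$.

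In (b), all bidders start from the same multiplier, each values a bounded number of items, and the tolerance is independent of the size of the market. Passing to averages does not help. For $\pi_\alpha$ with $\alpha<1/2$, it is $\PSPACE$-hard to approximate the long-run average welfare or revenue within any constant factor (Corollary~\ref{cor:welfare}).

\paragraph{Proof of the simulation theorem} Both results rest on a simulation that is valid at all speeds (Theorem~\ref{thm:sim}). The negation gadget of \citet{chaos} needs an auxiliary bidder to be much faster than its input, which we cannot assume. We represent each variable by \emph{three} bidders who set one another's prices so that each tracks its neighbors. None can get far ahead, and the triple can rest anywhere along a line. This requires a rival's bid to affect a payment at least as strongly as one's own bid does, which is where $1/2$ comes from. One bidder of the triple also competes for small items that it wins only when the state of the market is in a prescribed region. These items decide the direction in which the triple moves, while the algorithm decides only the pace. We then write programs in which every step waits for the previous one to finish. One iterates a tent map, and another runs a Turing machine.

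\subsubsection{Above the threshold}

The convergence theorem holds for any number of bidders and arbitrarily correlated values. It follows from a comparison of two multiplier profiles: a bidder whose multiplier has risen by the largest factor of change cannot have gained utility (Lemma~\ref{lem:compare}). For the mixtures, the comparison is quantitative (Theorem~\ref{thm:mix}). It gives convergence rates that do not depend on the number of bidders. It also bounds the size of the oscillations below the threshold, and our chaotic markets show that this bound is the best possible.

\paragraph{Scope} Like \citet{chaos}, we study RoS constraints without budgets, and our constructions use reserve prices. We take uniform bid scaling as given, although it need not be optimal in a non-truthful auction. The chaos we prove is topological; we do not claim that the chaotic trajectories have positive measure. The hardness results hold on an open set of initial conditions.

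\subsection{Related work}

\paragraph{Autobidding dynamics} The closest papers are those of \citet{leme} and \citet{chaos}. From the first we take items that one bidder always wins at a price set by another. From the second we take families of items with graded reserve prices, and the idea of a bidder whose multiplier mirrors another. \citet{leme} also simulate linear systems and Boolean gates, and compare mixtures of first- and second-price auctions experimentally. \citet{gaitonde} and \citet{lucier} prove welfare guarantees that do not require convergence.

\paragraph{Convergence of pacing} For bidders with budgets, \citet{borgs} prove convergence in perturbed first-price auctions. \citet{balseiro} and \citet{afiouni} study conditions on a second-price market under which pacing converges. Our condition concerns the auction alone. The use of the largest relative deviation as a Lyapunov function goes back to \citet{arrow}, and the comparison of upper and lower limits is in the spirit of \citet{milgrom}.

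\paragraph{Complexity of autobidding} Second-price autobidding equilibria are $\mathsf{PPAD}$-hard to approximate~\citep{litang} and $\mathsf{FIXP}$-complete to compute exactly~\citep{huang,shimizu}, and the best one is hard to approximate in welfare~\citep{inapprox}. \citet{yang} use $\mathsf{PPAD}$-hardness to rule out efficient dynamics that give all bidders low regret. These results concern finding a good outcome. Ours concern predicting the outcome that the dynamics produce.

\paragraph{Computation by dynamical systems} \citet{smale} showed that competitive systems can contain arbitrary dynamics. $\PSPACE$-hardness is known for limit cycles~\citep{pv} and online gradient descent~\citep{crw}, and replicator dynamics is Turing complete~\citep{andrade}. In each of these the dynamics are fully specified. Our programs follow the discipline of speed-independent circuits~\citep{muller,martin}. Iterating a map with two registers and a clock is an idea of \citet{branicky}, and our covering argument is of the type used by \citet{liyorke}. For conclusions about differential equations drawn from sign data, see \citet{gameiro}.

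\section{Preliminaries}

Distances between vectors are in the maximum norm.

\subsection{Markets and pricing rules}

\begin{definition}[Pricing rule]
A \emph{pricing rule} is a continuous function $\pi(b,p)$ on $\{0\le p\le b\}$ that is nondecreasing in each argument, homogeneous of degree one, and continuously differentiable on $\{0<p<b\}$, with $\pi(b,b)=b$. Its \emph{elasticity} is
\[
e(r)=\frac{\partial_b\pi(1,r)}{\pi(1,r)},\qquad 0<r<1.
\]
The rule is \emph{rival-driven} if $e(r)<1/2$ for some $r$, and \emph{bid-driven} if $e(r)>1/2$ for all $r$.
\end{definition}

Monotonicity gives $p\le\pi(b,p)\le b$. By Euler's identity, the elasticities of $\pi$ in $b$ and $p$ are $e(p/b)$ and $1-e(p/b)$. For $\pi_\alpha$ we have $e(r)=\alpha/(\alpha+(1-\alpha)r)$, so $\pi_\alpha$ is rival-driven for $\alpha<1/2$ and bid-driven for $\alpha\ge1/2$.

There are $n$ bidders, with RoS targets normalized to $1$. An \emph{item} is a vector $(v_0,v_1,\dots,v_n)\ge0$ consisting of a reserve price and the bidders' values. A \emph{market} is a finite measure on items with bounded support. It is \emph{finite} if it is a finite list of items of mass one each. At a profile $\vm$ of positive multipliers, bidder $i$ bids $m_iv_i$ against the price $p_i=\max\{v_0,\max_{k\ne i}m_kv_k\}$. If $m_iv_i>p_i$, it wins the item and pays $\pi(m_iv_i,p_i)$. Ties are split arbitrarily.

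Let $V_i(\vm)$ be the total value won by $i$, and let the \emph{utility} $u_i(\vm)$ be $V_i(\vm)$ minus its total payment. This is the slack in the RoS constraint. Note that $u_i\ge0$ when $m_i\le1$. The \emph{welfare} is $\sum_iV_i$, and the \emph{revenue} is the sum of the payments. An \emph{equilibrium} is a profile in $[1,\infty)^n$ at which all utilities vanish.

\paragraph{Ties and perturbations} A market is \emph{tie-free} if, for every $\vm$ and $i$, the items with $m_iv_i=p_i>0$ have measure zero. Then $u_i$ and $V_i$ are continuous, by dominated convergence. This includes the smooth limit of \citet{leme}.

A \emph{$\delta$-perturbation} of a finite market replaces each item by a probability distribution over items within distance $\delta$ of it. The market itself is one such perturbation. Another, for small noise, multiplies each bidder's values by independent random factors close to $1$ with smooth densities. The result is tie-free and has smooth utilities, because $m_iV_i$ and the payments get convolved, in the variables $\log m_k$, with a smooth kernel. Our negative results hold in all small perturbations, and hence in the same model as our positive results.

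\subsection{Autobidding dynamics}

The continuous-time dynamics of \citet{leme} are
\begin{equation}\label{eq:ode}
\frac{dm_i}{dt}=u_i(\vm),\qquad i=1,\dots,n.
\end{equation}
We will use only the following property of them.

\begin{definition}[Responsive path]\label{def:resp}
Let $I\subset[1,\infty)$ be a compact interval and $\delta,c>0$. A continuous path $(\vm(t))_{t\ge0}$ is \emph{$(\delta,c)$-responsive on $I$} if the following holds for every bidder $i$ and all $s<t$ with $\vm([0,t])\subset I^n$:
\begin{itemize}
\item if $u_i\ge\delta$ at all profiles within $\delta$ of $\vm([s,t])$, then $m_i(t)-m_i(s)\ge c(t-s)-\delta$;
\item if $u_i\le-\delta$ at all these profiles, then $m_i(t)-m_i(s)\le-c(t-s)+\delta$.
\end{itemize}
It is \emph{$\delta$-responsive} if this holds for some $c>0$.
\end{definition}

There is no upper bound on speed, and no requirement at all when the feedback is ambiguous. Bidders may use different algorithms, keep memory, and coordinate. Some restriction is needed for negative results, since bidders who know the market could simply jump to an equilibrium.

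In discrete time, consider the updates
\begin{equation}\label{eq:disc}
h_i(m_i^{(t+1)})=h_i(m_i^{(t)})+\eta_i\sum_{k=0}^{t}\phi_{ik}\,u_i(\vm^{(t-k)}),
\qquad \sum_{k\ge0}\phi_{ik}=1,\quad\sum_{k\ge0}k|\phi_{ik}|<\infty,
\end{equation}
where $h_i$ is continuously differentiable on $(0,\infty)$ with $h_i'>0$. The multipliers may also be truncated below at $1$. Using only the latest feedback gives gradient descent ($h_i(m)=m$) and entropic mirror descent ($h_i=\log$), the two algorithms of \citet{chaos}. The weights $(2,-1)$ give optimistic updates, geometric weights give momentum, three weights give PID control, and shifted weights give delayed feedback. We identify a sequence with its linear interpolation.

\begin{lemma}\label{lem:examples}
Fix $I$ and $\delta>0$. Solutions of~\eqref{eq:ode}, in the sense of Filippov if $u$ is discontinuous, are $(\delta,\delta)$-responsive on $I$. There is $\eta_0>0$ such that, for all learning rates $\eta_i\in(0,\eta_0]$, the trajectories of~\eqref{eq:disc} are $(\delta,c)$-responsive on $I$ with a common $c>0$. The number $\eta_0$ depends on the market only through a bound on the $|u_i|$ over $I^n$.
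\end{lemma}

Proofs that are not given in the main body appear in Appendix~\ref{app}.

\section{Chaos and computation below the threshold}\label{sec:below}

Throughout this section, $\pi$ is rival-driven.

\subsection{Simulating steering systems}

The systems we simulate prescribe directions of motion and leave the speeds free.

\begin{definition}[Steering system]
Let $R\ge3$, $\gamma\in(0,1]$, and $\Delta\ge1$. A \emph{steering system} with these parameters consists of closed sets $S_i^+,S_i^-\subset[-R,R]^d$, for $i=1,\dots,d$, such that:
\begin{itemize}
\item $S_i^+$ and $S_i^-$ are at distance at least $\gamma$;
\item $S_i^+$ contains all points with $x_i\le-R+2$, and $S_i^-$ all points with $x_i\ge R-2$;
\item membership in $S_i^\pm$ depends only on a set $\mathcal N_i\ni i$ of at most $\Delta$ coordinates, and each coordinate belongs to at most $\Delta$ of the sets $\mathcal N_i$.
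\end{itemize}
A continuous path $\vx(t)$ in $[-R,R]^d$ \emph{obeys} the system at rate $c>0$ if, for each $i$, each sign, and all $s<t$,
\[
\vx([s,t])\subset S_i^\pm\quad\Longrightarrow\quad\pm(x_i(t)-x_i(s))\ge c(t-s)-\tfrac12 .
\]
\end{definition}

The multipliers will stay in a \emph{window} $I=[M-w,M+w]\subset(1,\infty)$. For $\pi_\alpha$, call such a window \emph{admissible} if $2\alpha M<1$. Every window is admissible for the second-price auction.

\subsubsection{Linear terms}

The first gadget lets a bidder respond to others with a total weight slightly above $1$. It is the only place where we use that $\pi$ is rival-driven.

\begin{lemma}\label{lem:linear}
There are $M>1$, $w_0\in(0,M-1)$, $g\in(1,2]$, and $\beta_0>0$ such that for every $\zeta>0$ some $w\in(0,w_0]$ has the following property. Take a bidder $i$, one or two other bidders $k$ with weights $a_k>0$ whose sum lies in $[1/g,g]$, and an offset $\beta\in[0,\beta_0w]$. There is a finite set of items, valued only by these bidders, such that in every sufficiently small perturbation and at every $\vm\in I^n$, only $i$ can win them, and its utility from them is within $\zeta w$ of
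\begin{equation}\label{eq:linear}
\beta-(m_i-M)-\sum_ka_k(m_k-M).
\end{equation}
For $\pi_\alpha$, any admissible window can be used, with $w=w_0$ for all $\zeta$.
\end{lemma}

\subsubsection{Sensors}

Put $\theta=w/R$. Coordinate $i$ is represented by a \emph{state bidder} $i$, a \emph{mirror} $\bar i$, and a \emph{sensor} $\hat i$. We describe their multipliers by normalized coordinates $x_i,y_i,z_i$:
\[
m_i=M+\theta x_i,\qquad m_{\bar i}=M-\theta y_i,\qquad m_{\hat i}=M+\theta z_i/g .
\]
For $\vx\in[-R,R]^d$, let $\iota(\vx)$ be the profile in which all three normalized coordinates of each triple $k$ equal $x_k$. A profile in $I^{3d}$ is \emph{$\epsilon$-near $\vx$} if they all lie in $[-R,R]$ and within $\epsilon$ of $x_k$.

Outbidding a state bidder imposes an upper bound on a coordinate, and outbidding its mirror imposes a lower bound. A sensor can therefore detect a small region of the state space with one item. The factor $1/g$ lets it detect its own coordinate too.

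\begin{lemma}\label{lem:sensor}
There are $\epsilon\in(0,1/10]$ and $N\ge1$, depending only on $M,w_0,g,R,\gamma,\Delta$, with the following property. For every $w\le w_0$, $\kappa>0$, and coordinate $i$ of a steering system, there are at most $N$ items, valued only by $\hat i$ and the bidders $k,\bar k$ with $k\in\mathcal N_i$, such that in every sufficiently small perturbation:
\begin{enumerate}
\item at every profile in $I^{3d}$, only these bidders can win the items, and each has utility at most $N\kappa\theta$ in absolute value from them;
\item at a profile $\epsilon$-near a point of $S_i^+$, the utility of $\hat i$ from them is $0$;
\item at a profile $\epsilon$-near a point of $S_i^-$, it is at most $-2\kappa\theta$.
\end{enumerate}
For fixed $w$ and $\kappa$, the values come from a finite set. Neither this set nor the permitted size of the perturbation depends on the steering system beyond its parameters.
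\end{lemma}

\subsubsection{Putting everything together}

\begin{theorem}[Simulation at all speeds]\label{thm:sim}
For all $R,\gamma,\Delta$ there are a window $I$ and $\delta>0$ such that every steering system with these parameters has an associated finite market with $3d$ bidders and the following property. In any $\delta$-perturbation, let $\vm(t)$ be $(\delta,c)$-responsive on $I$ and start within $\delta$ of $\iota(\vx^\circ)$, where $\vx^\circ\in[-R+2,R-2]^d$. Then $\vm(t)$ stays in $I^{3d}$. The path $x_i(t)=(m_i(t)-M)/\theta$ of the state bidders starts within $1/10$ of $\vx^\circ$, stays in $[-R+1,R-1]^d$, and obeys the system at rate $c/\theta$.

For $\pi_\alpha$, the window can be any admissible one.
\end{theorem}

\begin{proof}
Take $M,w_0,g,\beta_0$ from Lemma~\ref{lem:linear} and $\epsilon,N$ from Lemma~\ref{lem:sensor}. Set
\[
h=\epsilon/20,\qquad\kappa=\min\{\beta_0,h/(3N)\},\qquad\zeta=\kappa/(200R),\qquad\Lambda=100\Delta N,
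\]
and let $w$ be given by Lemma~\ref{lem:linear} for this $\zeta$. For each $i$, the market contains the items of Lemma~\ref{lem:sensor} and three linear gadgets:
\begin{itemize}
\item for $i$, weight $1$ on $\bar i$ and offset $0$;
\item for $\bar i$, weights $1/2$ on $i$ and $g/2$ on $\hat i$, and offset $0$;
\item for $\hat i$, weight $1/g$ on $\bar i$ and offset $\theta\kappa/g$.
\end{itemize}
In the first two gadgets, multiply all values and reserve prices by $\Lambda$. Sensor items then contribute at most $\Delta N\kappa\theta=\Lambda\theta\kappa/100$ to $|u_i|$ and $|u_{\bar i}|$. Omit the index $i$ from $x_i,y_i,z_i$. Up to errors of at most $\kappa/50$, we have on $I^{3d}$
\begin{equation}\label{eq:drifts}
\frac{u_i}{\Lambda\theta}\approx y-x,\qquad
-\frac{u_{\bar i}}{\Lambda\theta}\approx\frac{x+z}2-y,\qquad
\frac{g\,u_{\hat i}}{\theta}\approx y-z+f,
\end{equation}
where $f$ is $\kappa$ plus $g/\theta$ times the utility of $\hat i$ from its sensor items. Thus $|f|\le3N\kappa\le h$. Moreover $f=\kappa$ at profiles $\epsilon$-near a point of $S_i^+$, and $f\le-\kappa$ at profiles $\epsilon$-near a point of $S_i^-$.

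Choose $\delta$ small enough for both lemmas, and so that $\delta'=2\delta/\theta\le\kappa/200$. This choice does not depend on $d$. Let $t^*\le\infty$ be the first time at which, for some triple, one of
\begin{equation}\label{eq:region}
|z-y|\le10h,\qquad|x-y|\le10h,\qquad|z-x|\le15h,\qquad|x|\le R-1
\end{equation}
holds with equality. All are strict at time $0$. Until time $t^*$, every profile within $\delta$ of $\vm(t)$ lies in $I^{3d}$ and is $\epsilon$-near $\vx(t)$.

Call the right-hand sides of~\eqref{eq:drifts} the \emph{drifts} of $x,y,z$. Apart from $f$, they change by at most $2\delta'\le\kappa/100$ within distance $\delta$. Since $\frac1{16}-\frac1{50}-\frac1{100}>\frac1{200}$, responsiveness gives the following rule for intervals $[s,t]$ ending no later than $t^*$.
\begin{quote}
$(\dagger)$ If the drift of a coordinate is at least $\kappa/16$ throughout $[s,t]$, for all values that $f$ takes within $\delta$ of the path, then the coordinate increases by at least $(c/\theta)(t-s)-\delta'$. The symmetric statement holds for decreases.
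\end{quote}

\emph{Each triple stays together.} Suppose that one of the first three inequalities in~\eqref{eq:region} is tight at $t^*<\infty$. By symmetry, assume that the difference concerned is positive. Consider the interval since that difference was last $h$ below its bound.
\begin{itemize}
\item If $z-y\ge9h$ on this interval, then $x-y\ge-6h$. The drift of $z$ is at most $-8h$, and that of $y$ is at least $3h/2$.
\item If $x-y\ge9h$, then $z-y\ge-6h$. The drift of $x$ is at most $-9h$, and that of $y$ is at least $3h/2$.
\item If $z-x\ge14h$, then $z-y\ge4h$ and $y-x\ge4h$. The drift of $z$ is at most $-3h$, and that of $x$ is at least $4h$.
\end{itemize}
In each case $(\dagger)$ shows that the difference grows by at most $2\delta'<h$, a contradiction.

\emph{Each triple moves in the prescribed direction.} Suppose that $\vx([s,t])\subset S_i^+$ with $t\le t^*$, so that $f=\kappa$. Put
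\[
q_1=z-\tfrac34\kappa,\qquad q_2=y-\tfrac14\kappa,\qquad q_3=x,\qquad q=\min\{q_1,q_2,q_3\}.
\]
The drifts of $z,y,x$ are
\[
q_2-q_1+\frac\kappa2,\qquad\frac{q_1+q_3}2-q_2+\frac\kappa8,\qquad q_2-q_3+\frac\kappa4,
\]
so the drift of each $q_j$ is at least $q-q_j+\kappa/8$. We claim that on $[s,t]$, the minimum $q$ stays above the line $\ell(\tau)=q(s)-\kappa/16+(c/\theta)(\tau-s)$. Otherwise, let $q_j$ be the first to reach the line, at time $t'$, and let $s'\in[s,t')$ be the last time at which $q_j-\ell=\kappa/16$. On $[s',t']$ we have $q_j-q\le q_j-\ell\le\kappa/16$, so the drift of $q_j$ is at least $\kappa/16$. By $(\dagger)$, $q_j(t')-\ell(t')\ge\kappa/16-\delta'>0$, a contradiction. Hence
\[
x(t)\ge q(t)>\ell(t)\ge x(s)-15h-\kappa+(c/\theta)(t-s)\ge x(s)+(c/\theta)(t-s)-\tfrac12 .
\]
For $S_i^-$, negate all three coordinates and use $f\le-\kappa$.

So $\vx$ obeys the system until $t^*$. To reach $|x_i|=R-1$, it would have to travel at least $9/10$ against the direction prescribed where $|x_i|\ge R-2$. Therefore $t^*=\infty$.
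\end{proof}

\subsection{Programming with steering systems}

We can now set the market aside. Let $\vx$ obey a steering system at rate $c$, and put $T=(2R+1)/c$.

\begin{lemma}\label{lem:barrier}
Fix a time interval $[s,t]$, a coordinate $i$, and a level $a$.
\begin{enumerate}
\item If $x_i(s)\ge a$, and $\vx\in S_i^+$ at all times in $[s,t]$ at which $x_i\in[a-1,a]$, then $x_i>a-1$ on $[s,t]$.
\item If $\vx\in S_i^+$ at all times in $[s,t]$ at which $x_i\le a$, then $x_i>a-1$ on $[s+T,t]$.
\end{enumerate}
The symmetric statements hold for $S_i^-$.
\end{lemma}

\begin{proof}
While $\vx\in S_i^+$, the coordinate cannot fall by more than $1/2$, which gives (a). In (b), if $x_i\le a$ throughout $[s,s+T]$, it would rise by more than $2R$. So it exceeds $a$ at some time in that interval, and (a) applies from then on.
\end{proof}

We specify each coordinate by closed sets $C^\pm$ where it is told to move, open sets $O^\pm\supset C^\pm$, and disjoint closed sets $Z^\pm\subset\R$ of default directions. Within the cube, let
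\begin{equation}\label{eq:format}
S_i^+=(C^+\cup\{x_i\in Z^+\})\setminus O^-,\qquad S_i^-=(C^-\cup\{x_i\in Z^-\})\setminus O^+ .
\end{equation}
These sets are closed. They are disjoint, because a common point would lie outside $C^+$ and $C^-$ and so have $x_i\in Z^+\cap Z^-$.

\paragraph{Programs} A \emph{program} is a set of rules ``if $G$ then $i:=j$,'' where $i$ is a bit, $j\in\{0,1\}$, and the guard $G$ prescribes the values of some other bits. A bit is \emph{active} in a state if a rule with a true guard would change it. The \emph{run} starts from the all-zero state and flips an active bit as long as there is one. The program is \emph{sequential} if, in each state of the run, at most one bit is active, and no rule with a true guard assigns the active bit its current value.

Fix an integer $H\ge20$, and represent each bit by a coordinate. The coordinate \emph{firmly reads} $0$ if $x_i\le1$, and \emph{faintly reads} $0$ if $x_i<2$. It firmly reads $1$ if $x_i\ge H-1$, and faintly reads $1$ if $x_i>H-2$. A rule is \emph{firm} (or \emph{faint}) at a point if all bits in its guard firmly (or faintly) read the prescribed values. A rule may also have a \emph{side condition}: a closed set in which the point must lie for the rule to be firm, and an open superset in which it must lie for the rule to be faint. Side conditions are ignored in the definition of the run. For bit $i$, use~\eqref{eq:format} with
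\begin{align*}
C^+&=\{x_i\le H,\ \text{a rule } i:=1\text{ is firm}\},&C^-&=\{x_i\ge0,\ \text{a rule } i:=0\text{ is firm}\},\\
O^+&=\{x_i<H+1,\ \text{a rule } i:=1\text{ is faint}\},&O^-&=\{x_i>-1,\ \text{a rule } i:=0\text{ is faint}\},\\
Z^+&=(-\infty,-1]\cup[H-3,H],&Z^-&=[0,3]\cup[H+1,\infty).
\end{align*}
Then $S_i^+\supset\{x_i\le-1\}$ and $S_i^-\supset\{x_i\ge H+1\}$. Along a path whose bit coordinates start at most $2$, the \emph{value} of a bit starts at $0$, flips to $1$ when the coordinate reaches $H-2$, flips back when it reaches $2$, and so on. These values form the \emph{current state}. A faint rule has a true guard in the current state.

\begin{lemma}\label{lem:program}
For a sequential program and any such obeying path:
\begin{enumerate}
\item The current state goes through an initial part of the run, in order. Before each flip, a rule that makes this flip is faint at some time in the state being left.
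\item A bit that is not active has $x_i<3$ if its value is $0$, and $x_i>H-3$ if its value is $1$. Once the state has lasted for time $T$, the bit firmly reads its value.
\item A state cannot persist through a closed interval of length $T$ in which a rule that flips the active bit is firm.
\end{enumerate}
In particular, if such a rule has a true guard and no side condition, the state lasts at most $2T$.
\end{lemma}

\subsection{Chaos for every algorithm}

\begin{theorem}[Chaos for every algorithm]\label{thm:chaos}
Let $\pi$ be rival-driven and $\varepsilon\in(0,1)$. There are a window $I$, a number $\delta>0$, a finite market with twelve bidders, and a line segment $\Gamma\subset I^{12}$ with the following property. In any $\delta$-perturbation and for any $c>0$, take a family of $(\delta,c)$-responsive paths on $I$, one from each point of $\Gamma$, jointly continuous in the starting point and time. Then the paths stay in $I^{12}$, and there is $T_0$ such that:
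\begin{enumerate}
\item Along each path, the multiplier of a fixed clock bidder alternately reaches two levels that lie within $\varepsilon w$ of the two ends of $I$. The arrival times $t_1<t_2<\cdots$, together with $t_0=0$, satisfy $t_{k+1}-t_k\le T_0$.
\item For every $\omega\in\{0,1\}^{\mathbb N}$, some path has the following itinerary. Throughout $[t_k,t_{k+1}]$, the multiplier of a fixed bidder, depending only on the parity of $k$, is at most $M-w/6$ if $\omega_k=0$ and at least $M+w/6$ if $\omega_k=1$.
\item For every $k$, there are $2^k$ paths any two of which are more than $\delta$ apart at some time in $[0,kT_0]$.
\end{enumerate}
For $\pi_\alpha$, the window can be any admissible one.
\end{theorem}

By Lemma~\ref{lem:examples}, this applies to~\eqref{eq:ode} in any perturbation with smooth utilities, and to~\eqref{eq:disc} at all small learning rates in any tie-free perturbation. Suppose that the paths come from a continuous map or semiflow on a compact metric space, with the multipliers a continuous function of the state. Then (c) gives \emph{positive topological entropy}, by the definition of entropy through separated sets~\citep{bowen}. For~\eqref{eq:ode} and for mirror descent, one can take this space to be the closure of the forward orbit of $\Gamma$.

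\begin{proof}
Let $H\ge1000$ be a multiple of $4$. We define a steering system on $[-4,H+4]^4$. After translation by $-H/2$, it has $R=H/2+4$ and $\Delta=4$, and it has a positive gap $\gamma$ by compactness. The market is the one given by Theorem~\ref{thm:sim}. Its responsive paths obey at rate $c/\theta$, and $T$ below refers to that rate.

\emph{The system.} Let $J_0=[H/5,2H/5]$ and $J_1=[3H/5,4H/5]$. Let $\varphi:\R\to[0,H]$ be $0$ outside $(H/5,4H/5)$, equal to $H$ on $[2H/5,3H/5]$, and linear on $J_0$ and $J_1$. It is $5$-Lipschitz. The coordinates are two bits $A,B$ and two registers $X_0,X_1$. For $j\in\{0,1\}$ put $E_j=X_{1-j}-\varphi(X_j)$, and take the rules
\[
\text{if }B=j\text{ then }A:=1-j,\qquad\qquad\text{if }A=j\text{ then }B:=j .
\]
The first rule has the side condition $|E_j|\le53$, with open superset $|E_j|<54$. The program is sequential, and $(A,B)$ cycles through $00,10,11,01$. For the register $X_{1-j}$, use~\eqref{eq:format} with
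\begin{gather*}
C^\pm=\{B\text{ firmly reads }j,\ \pm E_j\le-2\},\qquad O^\pm=\{B\text{ faintly reads }j,\ \pm E_j<-1\},\\
Z^+=(-\infty,1]\cup[4,5]\cup\dots\cup[H,H+1],\qquad
Z^-=[2,3]\cup\dots\cup[H-2,H-1]\cup[H+2,\infty),
\end{gather*}
where the unit intervals repeat with period $4$. The segment $\Gamma$ is the image under $\iota$ of the (translated) points with $A=B=0$, $X_1=1$, and $X_0\in[H/5,4H/5]$.

Since $0\le\varphi\le H$, a register is always steered up at levels at most $1$ and down at levels at least $H+2$. It therefore stays in $(0,H+3)$. Applying Lemma~\ref{lem:barrier}(a) to the nearest unit interval of $Z^+$ below a level $a$, we obtain:
\begin{quote}
$(\ddagger)$ If a register is at least $a$ at the start of a time interval, and the point is outside $O^-$ whenever the register is at most $a$, then the register stays above $a-5$. The symmetric statement holds for upper bounds.
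\end{quote}

\emph{One stage applies $\varphi$.} Let $t_k$ be the time of the $k$th flip of $B$, and call $[t_k,t_{k+1}]$ stage $k$. Let $j=k\bmod2$ and $\xi_k=X_j(t_k)$. During stage $k$, the bit $B$ does not faintly read $1-j$. So $(\ddagger)$ gives
\begin{equation}\label{eq:hold}
|X_j-\xi_k|<5\qquad\text{and}\qquad|\varphi(X_j)-\varphi(\xi_k)|<25 .
\end{equation}
Consider the other register, $Y=X_{1-j}$. When $Y\le\varphi(\xi_k)-25$, the point is outside its set $O^-$. When $Y\le\varphi(\xi_k)-27$ and $B$ firmly reads $j$, the point is also in $C^+$. The symmetric statements hold above $\varphi(\xi_k)$.

Until $A$ flips, $B$ firmly reads $j$ from time $t_k+T$ on. By Lemma~\ref{lem:barrier}(b), $|Y-\varphi(\xi_k)|<28$ from time $t_k+2T$ on, and then the side condition holds. By Lemma~\ref{lem:program}, $A$ flips by time $t_k+3T$, and $B$ flips at most $2T$ later. This proves (a) with $T_0=5T$. The two levels are at distance $6\theta=6w/R$ from the ends of $I$, which is at most $\varepsilon w$ for large $H$.

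At some time in the stage, the rule that flips $A$ is faint. At that time $|Y-\varphi(\xi_k)|<54+25=79$. Applying $(\ddagger)$ to the rest of the stage gives
\begin{equation}\label{eq:pseudo}
|\xi_{k+1}-\varphi(\xi_k)|<84 .
\end{equation}

\emph{Nearby paths.} The times $t_k$ need not depend continuously on the starting point. We claim, however, that if two paths are within distance $1$ on $[0,(k+1)T_0]$, then their values of $\xi_k$ differ by less than $11$.

Call a time in this interval \emph{central} if $A\in[3,H-3]$ on both paths. At a central time, $A$ is active on both paths by Lemma~\ref{lem:program}(b), so $B$ is not active. Thus $B<3$ in an even stage and $B>H-3$ in an odd one, and the two stage numbers have the same parity. Each stage that either path completes in the interval contains a central time, at which that path has $A=H/2$. If one path is in stage $l$ at a central time, there are thus earlier central times in its stages $0,\dots,l-1$. The parity of the other path's stage alternates along these times, so that path is in stage at least $l$. By symmetry, the stage numbers agree at all central times. The claim follows from~\eqref{eq:hold} at a central time in stage $k$.

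\emph{All itineraries occur.} Regard $\xi_k$ as a function of $\xi_0\in[H/5,4H/5]$. By the claim and continuity of the family, every point has a neighborhood on which $\xi_k$ is within $11$ of its value at that point. Averaging these values with a partition of unity gives a continuous function $\tilde\xi_k$ within $11$ of $\xi_k$. We take $\tilde\xi_0=\xi_0$. By~\eqref{eq:pseudo},
\[
|\tilde\xi_{k+1}-\varphi(\tilde\xi_k)|<11+84+55=150<H/5 .
\]
Suppose that $\tilde\xi_k$ maps a closed interval onto $J_{\omega_k}$. Since $\varphi(J_{\omega_k})=[0,H]$, the function $\tilde\xi_{k+1}$ takes values below $H/5$ and above $4H/5$ on this interval. It therefore maps a closed subinterval onto $J_{\omega_{k+1}}$. Starting from $J_{\omega_0}$, we obtain nested intervals, and a common point has $\tilde\xi_k\in J_{\omega_k}$ for all $k$.

On the corresponding path, $X_{k\bmod2}$ is within $16$ of $J_{\omega_k}$ throughout stage $k$. It is thus on the required side of $H/2$, at distance at least $H/10-16\ge R/6$. This proves (b). If two sequences differ at an index $l<k$, their values of $\xi_l$ differ by at least $H/5-22>11$. By the claim, the paths are more than $1$ apart at some time in $[0,kT_0]$, and their multipliers are more than $\theta>\delta$ apart. This proves (c).
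\end{proof}

\subsection{Hardness of prediction}

The next result does not require continuous dependence on the initial condition.

\begin{theorem}[Hardness for every algorithm]\label{thm:pspace}
Let $\pi$ be rival-driven, and let $L$ be a language in $\PSPACE$. There are a window $I$, a number $\delta>0$, and a polynomial-time algorithm that maps each input to a finite market with a distinguished bidder $o$, with the following property. In every $\delta$-perturbation, every $\delta$-responsive path on $I$ that starts within $\delta$ of $(M,\dots,M)$ satisfies:
\begin{itemize}
\item if the input is in $L$, then $m_o(t)>M+3w/4$ for all large $t$;
\item otherwise, $m_o(t)<M+w/8$ for all $t$.
\end{itemize}
Each bidder values $O(1)$ items, each item is valued by $O(1)$ bidders, and all values and reserve prices come from a fixed finite set of rational numbers.
\end{theorem}

\begin{proof}
Fix a one-tape Turing machine that decides $L$ in polynomial space. We may assume that its alphabet is binary, that its head moves at each step, and that it accepts only in one state and at the first cell. We write it as a sequential program.

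There is a bit $b_l$ for each cell $l$, and a bit for each node of the following directed graph. For each machine state $q$ and cell $l$ there is a \emph{read node} $(q,l)$. Suppose that in state $q$, on reading $a$, the machine writes $a'$, moves from $l$ to $l'$, and enters $q'$. Then there is a \emph{write node} $(q,l,a)$, an edge $(q,l)\to(q,l,a)$ with the test $b_l=a$, and an edge $(q,l,a)\to(q',l')$ with the test $b_l=a'$. We omit edges that leave the available cells. Since $l'\ne l$, there are no cycles of length one or two. A node is \emph{ready} if its bit is $1$ and the bits of all its predecessors are $0$. The rules are:
\begin{itemize}
\item for each edge $v\to v'$: if $v$ is ready and the test holds, then $v':=1$;
\item for each edge $v\to v'$: if $v'=1$, then $v:=0$;
\item for each write node as above: if it is ready, then $b_l:=a'$.
\end{itemize}

Start with the input on the tape and only the initial node set. Suppose that $v$ is the only node set, and is not a halting node. If $v$ is a write node whose cell has the wrong value, that cell is the only active bit. Otherwise, exactly one edge $v\to v'$ passes its test, and $v'$ is the only active bit. Once $v$ and $v'$ are both set, $v'$ is not ready, and the only active bit is $v$, which is cleared. In none of these states does a true guard assign the active bit its current value: at most one node is ready, and $v$ is not a successor of $v'$. So the run follows the machine. By complementing the bits that are initially $1$, we obtain a sequential program that starts from the all-zero state. Let $o$ be the bit of the accepting node.

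Take $H=20$ and $R=H+4$, on the cube $[-R,R]^d$. The sets $S_i^+$ and $S_i^-$ are disjoint unions of closed faces of the integer grid, so $\gamma=1$. The parameter $\Delta$ depends only on the machine. Apply Theorem~\ref{thm:sim} with $\vx^\circ=0$, for which $\iota(\vx^\circ)=(M,\dots,M)$. By Lemma~\ref{lem:program}, if the machine accepts then eventually $x_o\ge19>3R/4$. Otherwise $o$ is never active, and $x_o<3=R/8$ at all times.

The items attached to a coordinate are determined by its rules, which have finitely many types. So the market can be written down in polynomial time from a fixed table. Finally, round the nonzero entries of this table to rational numbers within $\delta/2$, and halve $\delta$.
\end{proof}

The utilities of these markets are bounded on $I^n$ independently of $n$, so the theorem covers~\eqref{eq:disc} with constant learning rates. Consider a discrete-time algorithm whose state has polynomially many bits and is updated deterministically in polynomial space. Its long-run averages can be computed in polynomial space, by finding the cycle that it eventually enters. For responsive algorithms of this kind, prediction is therefore $\PSPACE$-complete.

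\begin{corollary}[Welfare and revenue]\label{cor:welfare}
Let $\pi=\pi_\alpha$ with $0\le\alpha<1/2$, let $F>1$, and let $L\in\PSPACE$. There are constants $M,w,\delta$ and a polynomial-time algorithm that maps each input to a finite market and a number $W>0$ with the following property. Take any $\delta$-perturbation and any $\delta$-responsive path on $[1,M+w]$ starting within $\delta$ of $(M,\dots,M)$. At all large times, welfare and revenue are both at most $W$ if the input is in $L$, and both at least $FW$ otherwise.
\end{corollary}

The proof uses reserve prices that exceed the bidders' values, so it does not conflict with constant-factor welfare guarantees for markets without reserve prices.

\section{Convergence above the threshold}\label{sec:above}

In this section all markets are tie-free and all profiles lie in $[1,\infty)^n$. We compare profiles by the ratio
\[
\rho(\vm,\vm')=\max_k\max\{m_k/m_k',\ m_k'/m_k\}.
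\]

\subsection{A comparison principle}

\begin{lemma}\label{lem:compare}
Suppose that $m_i/m_i'=\rho(\vm,\vm')=\lambda>1$.
\begin{enumerate}
\item If $e\ge1/2$ everywhere, then $u_i(\vm)\le u_i(\vm')$.
\item If $\pi$ is bid-driven and $V_i(\vm)>0$, then $u_i(\vm')\le0\le u_i(\vm)$ is impossible.
\item If $\pi=\pi_\alpha$ and $\psi(\lambda):=\alpha\lambda+(1-\alpha)/\lambda-1\ge0$, then $u_i(\vm)\le u_i(\vm')-\psi(\lambda)V_i(\vm)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an item that $i$ values at $v>0$ and that is not tied at either profile. Let $b\ge v$ be the bid of $i$ at $\vm'$, and $p$ the price it faces there. At $\vm$, the bid is $\lambda b$ and the price lies in $[p/\lambda,\lambda p]$. Hence an item won at $\vm'$ is also won at $\vm$. There are two kinds of items won at $\vm$.
\begin{itemize}
\item If $p<b$, the payment changes from $\pi(b,p)$ to at least $\pi(\lambda b,p/\lambda)$.
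\item If $p>b$, the item is newly won. It brings value $v\le b=\pi(b,b)$ and costs at least $\pi(\lambda b,b/\lambda)$.
\end{itemize}
In both cases, with $\bar p=\min\{p,b\}$, the utility from the item falls by at least
\begin{equation}\label{eq:loss}
\pi(\lambda b,\bar p/\lambda)-\pi(b,\bar p).
\end{equation}
For $\bar p>0$, the derivative of $\log\pi(\lambda b,\bar p/\lambda)$ with respect to $\log\lambda$ is $2e(\bar p/(\lambda^2b))-1$. For $\bar p=0$, the expression~\eqref{eq:loss} equals $(\lambda-1)\pi(b,0)\ge0$. Integrating over the items gives (a).

If $\pi$ is bid-driven, then~\eqref{eq:loss} is positive unless $p=0$ and $\pi(b,0)=0$. So if $u_i(\vm')\le u_i(\vm)$, almost every item won at $\vm$ is won for free at $\vm'$. Then $u_i(\vm')=V_i(\vm)>0$, which proves (b).

For $\pi_\alpha$, the expression~\eqref{eq:loss} is $\alpha(\lambda-1)b-(1-\alpha)(1-1/\lambda)\bar p\ge\psi(\lambda)b\ge\psi(\lambda)v$. This gives (c).
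\end{proof}

\begin{corollary}\label{cor:iff}
The conclusion of Theorem~\ref{thm:chaos} holds for a pricing rule if and only if the rule is rival-driven.
\end{corollary}

\begin{proof}
Suppose that $e\ge1/2$ everywhere. In a tie-free perturbation of any market, consider the entropic dynamics $\frac{d}{dt}\log m_i=u_i(\vm)$. Solutions from $[1,\infty)^n$ remain there, and exist for all time because $u$ is continuous and bounded above. They are $(\delta,\delta)$-responsive for every $\delta$. By Lemma~\ref{lem:compare}(a), the distance $\log\rho$ between two solutions has nonpositive right derivative whenever it is positive. So it never increases. The solutions thus form a continuous family, and the number of them that start on a segment and become pairwise $\delta$ apart inside $I^n$ is bounded independently of time. This contradicts Theorem~\ref{thm:chaos}(c).
\end{proof}

\subsection{Convergence for every algorithm}

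A continuous path is \emph{sign-consistent} if, for $s<t$, the inequality $m_i(t)>m_i(s)$ implies that $u_i>0$ at some time in $[s,t]$, and $m_i(t)<m_i(s)$ implies that $u_i<0$ at some time in $[s,t]$. This covers~\eqref{eq:ode} with arbitrary, varying learning rates. Such a path is automatically bounded if $\pi(1,0)>0$, since $u_i\le0$ when $m_i\ge1/\pi(1,0)$.

\begin{theorem}[Convergence for every algorithm]\label{thm:conv}
Let $\pi$ be bid-driven, and consider any tie-free market.
\begin{enumerate}
\item Every bounded sign-consistent path converges. If the path lies in $[1,K]^n$ and is $\delta$-responsive on $[1,K]$ for every $\delta>0$, the limit is an equilibrium.
\item Suppose that every bidder wins positive value at an equilibrium $\vm^*\in[1,K]^n$. Then $\vm^*$ is the only equilibrium. For every $\varepsilon\in(0,1)$ there is $\delta>0$ such that every path in $[1,K]^n$ that is $(\delta,c)$-responsive on $[1,K]$ satisfies $\rho(\vm(t),\vm^*)\le1+\varepsilon$ for all $t\ge K^2/c$.
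\end{enumerate}
\end{theorem}

Part (b) concerns the same class of paths as Section~\ref{sec:below}. It therefore also covers the updates~\eqref{eq:disc} at small constant learning rates, as long as they stay in $[1,K]^n$.

\begin{proof}
(a) Let $a_k=\liminf_tm_k(t)$ and $b_k=\limsup_tm_k(t)$. Choose $i$ maximizing $\lambda=b_i/a_i$, and suppose that $\lambda>1$. Then $m_i$ crosses every closed subinterval of $(a_i,b_i)$ in both directions at arbitrarily late times. Each upward crossing contains a time with $u_i>0$. Letting the subintervals shrink to $b_i$, we find a limit point $\vm$ of the path with $m_i=b_i$ that is a limit of profiles with $u_i>0$. In the same way, there is a limit point $\vm'$ with $m_i'=a_i$ and $u_i(\vm')\le0$. Both have $k$th coordinate in $[a_k,b_k]$ for every $k$, so $\rho(\vm,\vm')=\lambda$.

We claim that $V_i(\vm)>0$. Otherwise, $p_i\ge b_iv_i$ at $\vm$ for almost every item. Since $b_i>1$, it follows that $p_i\ge v_i$ at all profiles near $\vm$. Then $u_i\le0$ near $\vm$, contrary to the choice of $\vm$. We now have
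\begin{equation}\label{eq:extremes}
m_i/m_i'=\rho(\vm,\vm')=\lambda,\qquad V_i(\vm)>0,\qquad u_i(\vm')\le0\le u_i(\vm),
\end{equation}
which contradicts Lemma~\ref{lem:compare}(b). So the path converges. If some $u_i$ were nonzero at the limit, responsiveness for a small $\delta$ would force $m_i$ to leave $[1,K]$.

(b) Let $\rho(\vm,\vm^*)=\lambda>1$. If $m_i=\lambda m_i^*$, then $V_i(\vm)\ge V_i(\vm^*)>0$, and Lemma~\ref{lem:compare}(b) gives $u_i(\vm)<0$. If $m_i=m_i^*/\lambda$, the lemma with the roles exchanged gives $u_i(\vm)>0$. This proves uniqueness.

By compactness and continuity, there are $0<\delta<\gamma<1/(K+1)$ such that the following holds for all $\vm\in[1,K]^n$ and $\lambda\in[1+\varepsilon,K+1]$ with $\rho(\vm,\vm^*)\le\lambda$. If $m_i\ge\lambda m_i^*-\gamma$, then $u_i\le-\delta$ within distance $\delta$ of $\vm$. If $m_i\le m_i^*/\lambda+\gamma$, then $u_i\ge\delta$ there.

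Let $\lambda(t)=\max\{1+\varepsilon,K+1-ct/K\}$. The barriers $\lambda(t)m_i^*$ and $m_i^*/\lambda(t)$ move at speed at most $c$, and at time $0$ each $m_i$ lies between them, more than $\gamma$ from both. Suppose that some multiplier reaches a barrier. Take the first time this happens, and the interval since its distance from that barrier was last $\gamma$. By responsiveness, the distance shrinks by at most $\delta<\gamma$ on this interval, a contradiction. Hence $\rho(\vm(t),\vm^*)\le\lambda(t)$ for all $t$.
\end{proof}

\subsection{Mixtures of first and second price}

\begin{theorem}[The exact size of oscillations]\label{thm:mix}
Let $\pi=\pi_\alpha$ with $0<\alpha\le1$.
\begin{enumerate}
\item In every tie-free market, every sign-consistent path satisfies
\[
\frac{\limsup_tm_i(t)}{\liminf_tm_i(t)}\le\max\Bigl\{1,\frac{1-\alpha}{\alpha}\Bigr\}\qquad\text{for all }i.
\]
No smaller constant is valid, even for~\eqref{eq:ode} with twelve bidders.
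\item Let $\alpha\ge1/2$. Suppose that a tie-free market has an equilibrium $\vm^*$ with $\nu=\min_iV_i(\vm^*)>0$. For every solution of~\eqref{eq:ode} starting in $[1,2]^n$, the distance $D(t)=\log\rho(\vm(t),\vm^*)$ satisfies
\[
D(t)\le\min\Bigl\{D(0)\exp\bigl(-(\alpha-\tfrac12)\nu t\bigr),\ \frac4{\nu t}\Bigr\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The path is bounded, and the derivation of~\eqref{eq:extremes} holds for every pricing rule. If $\lambda$ exceeds the stated bound, then $\psi(\lambda)=(\lambda-1)(\alpha\lambda-(1-\alpha))/\lambda>0$, and~\eqref{eq:extremes} contradicts Lemma~\ref{lem:compare}(c). For $\alpha<1/2$, there are admissible windows arbitrarily close to $[1,(1-\alpha)/\alpha]$. Theorem~\ref{thm:chaos}(a), applied to~\eqref{eq:ode} in a smooth tie-free perturbation, shows that the bound is approached.

(b) The solution stays in $[1,2]^n$, because $u_i\le0$ for $m_i\ge2$. Suppose that $D>0$, and let $i$ attain the maximum that defines $\rho$. By Lemma~\ref{lem:compare}(c), $u_i$ points toward $m_i^*$ and has absolute value at least $\nu\psi(\exp D)$. Here we use $V_i(\vm)\ge V_i(\vm^*)$ when $m_i>m_i^*$. Since $m_i\le2$, the right derivative of $D$ is at most
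\[
-\frac\nu2\psi(\exp D)=-\frac\nu2\bigl(\cosh D-1+(2\alpha-1)\sinh D\bigr)\le-\frac\nu4D^2-(\alpha-\tfrac12)\nu D .
\]
Each of the two terms gives one of the bounds.
\end{proof}

\section{Conclusions}

Whether autobidding markets are predictable in the worst case is decided by the pricing rule. If the payment can respond more to a rival's bid than to the winner's own, there are markets in which no responsive algorithm avoids chaos or $\PSPACE$-hardness. If it always responds more to the winner's own bid, following the feedback is enough for convergence. Among mixtures of first and second price, the average of the two is the closest to second price that guarantees convergence.

Several questions remain. We do not know whether the same threshold holds without reserve prices, or what replaces it in auctions with several slots or for bidders who do not scale their bids uniformly. It would also be useful to know how often the behavior of Section~\ref{sec:below} arises in markets drawn from natural distributions.

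\appendix
\section{Omitted proofs}\label{app}

\subsection{Proofs from Section 2}

\begin{proof}[Proof of Lemma~\ref{lem:examples}]
The derivative of a Filippov solution lies, almost everywhere, in the closed convex hull of the nearby values of $u$. This gives the first statement.

For~\eqref{eq:disc}, let $U$ bound the $|u_i|$ on $I^n$. Up to the first exit from $I^n$, each step of $m_i$ has size $O(\eta_i)$. Sum the updates over $\tau=s,\dots,t-1$, treating feedback at negative times as zero. Shifting the range of summation by $k$ changes a sum of utilities by at most $2kU$. Without truncation, we get
\[
\Bigl|h_i(m_i^{(t)})-h_i(m_i^{(s)})-\eta_i\sum_{\tau=s}^{t-1}u_i(\vm^{(\tau)})\Bigr|\le2\eta_iU\sum_kk|\phi_{ik}| .
\]
If $u_i\ge\delta$ throughout, the mean value theorem gives
\[
m_i^{(t)}-m_i^{(s)}\ge\frac{\eta_i\delta}{\max_Ih_i'}(t-s)-O(\eta_i).
\]
Non-integer endpoints cost another $O(\eta_i)$, and the total error is at most $\delta$ for small $\eta_0$. Decreases are symmetric. Truncation at $1$ only adds to increases. It is inactive under the hypothesis for decreases, which forces $m_i>1+\delta$ because $u_i\ge0$ for $m_i\le1$.
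\end{proof}

\subsection{Proofs from Section~\ref{sec:below}}

We use the following device of \citet{chaos}. A \emph{ladder} for bidder $i$, with continuous density $\sigma>0$ on $[r_1,r_2]$, is a continuum of items valued only by $i$. Those whose ratio of reserve price to value lies in $dr$ have total value $\sigma(r)\,dr$. For $m_i\in[r_1,r_2]$, the ladder gives utility
\[
\int_{r_1}^{m_i}\bigl(1-\pi(m_i,r)\bigr)\sigma(r)\,dr .
\]
Cut the interval into short pieces and replace each by one item. The value and payment become Riemann sums of continuous integrands, so they approximate those of the ladder uniformly in $m_i$. At any profile, ties and a small enough perturbation affect the allocation of at most one of these items. We may therefore use ladders in finite markets, at the cost of an arbitrarily small uniform error.

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Write $a=\sum_ka_k$. In both constructions, $i$ wins every item outside the ladder by a positive margin, so a small perturbation changes the utility only slightly.

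\emph{General rules.} Choose $r_0$ with $e_0=e(r_0)<1/2$. Then $\partial_p\pi(1,r_0)>0$, so $\pi(1,r_0)<\pi(1,1)=1$. Put $M=1/\pi(1,r_0)>1$, $w_0=(M-1)/2$, and $\beta_0=1$. Choose $g\in(1,2]$ with $ge_0<1-e_0$, so that
\[
q=1-\frac{ae_0}{1-e_0}\in(0,1].
\]
Let $s=-(\beta+qw)/(aM)=O(w)$. For each $k$, include an item of value $v_k=a_kM/(1-e_0)$ to $i$ and $r_0(1+s)v_k$ to $k$. For small $w$, bidder $i$ always wins it. Since $\pi(M,r_0M)=1$, its utility from this item is
\[
v_k\bigl(1-\pi(m_i,r_0(1+s)m_k)\bigr)=-a_k\Bigl(\frac{e_0}{1-e_0}(m_i-M)+(m_k-M)+Ms\Bigr)+o(w).
\]
Add a ladder on $I$ with constant density $q/(M-1)$. Since $r\le\pi(m_i,r)\le m_i$, it contributes $-q(m_i-M+w)+O(w^2)$. The total is~\eqref{eq:linear} plus $o(w)$, uniformly in the weights and the offset. Choose $w$ so that this error is at most $\zeta w/2$.

\emph{Mixtures.} Let $m_\pm=M\pm w$ be the ends of an admissible window, so that $m_->1$ and $\alpha(m_-+m_+)<1$. Let $q<m_-/m_+$, and put
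\[
V=\frac{\beta+(1+a)M-m_-}{1-\alpha m_-}.
\]
We need
\begin{equation}\label{eq:feasible}
\alpha V<1\qquad\text{and}\qquad V>\frac{a}{(1-\alpha)q}.
\end{equation}
For $a=1$, $\beta=0$, and the limiting value $q=m_-/m_+$, these inequalities say exactly that $\alpha(m_-+m_+)<1$ and $m_->1$. So we can fix $q<m_-/m_+$, $g>1$, and $\beta_0>0$ for which~\eqref{eq:feasible} always holds.

For each $k$, include an item of value $v_k=a_k/((1-\alpha)q)$ to $i$ and $qv_k$ to $k$. Add an uncontested item of value $V-\sum_kv_k>0$. Bidder $i$ always wins these, for utility $V(1-\alpha m_i)-\sum_ka_km_k$. Add a ladder on $I$ with density
\[
\sigma(r)=(1-\alpha V)(m_--1)^\alpha(r-1)^{-1-\alpha}.
\]
The total utility is $G(m_i)-\sum_ka_km_k$, where
\[
G(m)=V(1-\alpha m)+\int_{m_-}^m\bigl(1-\alpha m-(1-\alpha)r\bigr)\sigma(r)\,dr .
\]
We have $(m-1)\sigma(m)+\alpha\int_{m_-}^m\sigma=1-\alpha V$, so $G'(m)=-1$. Also $G(m_-)=\beta+(1+a)M-m_-$. Hence the utility equals~\eqref{eq:linear} exactly before the ladder is discretized.
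\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sensor}]
For $t\in[-R,R]$, define
\[
P(t)=\theta^{-1}\log(M+\theta t),\qquad\bar P(t)=\theta^{-1}\log(M-\theta t),\qquad\hat P(t)=\theta^{-1}\log(M+\theta t/g).
\]
All three are $1$-Lipschitz, and $\hat P$ is increasing. With $\ell=(g-1)/(6M)<1$, we have
\begin{equation}\label{eq:slopes}
P'\ge\ell,\qquad\bar P'\le-\ell,\qquad P'-\hat P'=\frac{(g-1)M}{(M+\theta t)(gM+\theta t)}\ge\ell .
\end{equation}
Let $\chi=\frac12(1-1/(M-w_0))>0$. Choose $r\in(0,\ell^2\gamma/8]$ so small that
\begin{equation}\label{eq:chi}
\exp(-w_0r)-\frac{\exp(w_0r)}{M-w_0}>\chi,
\end{equation}
and put $\epsilon=r/10$. Let $\Xi\subset[-R,R]$ be a finite set that comes within $r/4$ of every point of $[-R,R]$. Set $N=4M|\Xi|^\Delta/\chi$ and $p_0=2\kappa\theta/\chi$.

For each $\xi\in\Xi^{\mathcal N_i}$ within $r/4$ of the projection of $S_i^-$ to the coordinates $\mathcal N_i$, include an item with no reserve price and with values
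\[
\frac{p_0\exp(\theta r)}{M+\theta\xi_i/g}\ \text{ to }\hat i,\qquad
\frac{p_0}{M+\theta\xi_k}\ \text{ to }k,\qquad
\frac{p_0}{M-\theta\xi_k}\ \text{ to }\bar k\qquad(k\in\mathcal N_i).
\]
These values are positive and below $p_0$, and the bids on $I^{3d}$ are below $2Mp_0$. This gives (a).

Call $\theta^{-1}\log(b/p_0)$ the \emph{score} of a bid $b$. At the profile $\iota(\vx)$, the scores of $\hat i$, $k$, and $\bar k$ on item $\xi$ are
\[
r+\hat P(x_i)-\hat P(\xi_i),\qquad P(x_k)-P(\xi_k),\qquad\bar P(x_k)-\bar P(\xi_k).
\]
Now take a profile $\epsilon$-near $\vx$ and a small enough perturbation, so that each score is within $2\epsilon$ of the one displayed.

Suppose that the sensor wins any share of item $\xi$. Since $r+4\epsilon\le2r$, for all $k\in\mathcal N_i$ we have
\begin{equation}\label{eq:win}
\max\{P(x_k)-P(\xi_k),\ \bar P(x_k)-\bar P(\xi_k)\}\le2r+\hat P(x_i)-\hat P(\xi_i).
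\end{equation}
Take $k=i$, and use the first term if $x_i\ge\xi_i$ and the second otherwise. By~\eqref{eq:slopes}, $|x_i-\xi_i|\le2r/\ell$. The right-hand side of~\eqref{eq:win} is then at most $4r/\ell$, so $|x_k-\xi_k|\le4r/\ell^2\le\gamma/2$ for every $k\in\mathcal N_i$. Thus $\vx$ is within $\gamma/2+r/4<\gamma$ of $S_i^-$, and is not in $S_i^+$. This proves (b).

One of $P(x_i)-P(\xi_i)$ and $\bar P(x_i)-\bar P(\xi_i)$ is nonnegative. So on every item the sensor faces a price of at least $p_0\exp(-2\epsilon\theta)\ge p_0\exp(-w_0r)$. By~\eqref{eq:chi}, it loses at least $\chi p_0=2\kappa\theta$ per unit of any item that it wins. If $\vx\in S_i^-$, some item $\xi$ has $|x_k-\xi_k|\le r/4$ for all $k\in\mathcal N_i$. On that item, the sensor's score is at least $3r/4-2\epsilon$, and the other scores are at most $r/4+2\epsilon$, which is smaller. So the sensor wins all of it. This proves (c).

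The values depend only on the constants above and on points of $\Xi$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:program}]
Suppose that $x_i(s)\le2$ and that no rule $i:=1$ is faint during $(s,t)$. Faintness is an open condition, so none is faint during $[s,t]$. On this interval, $\vx\in S_i^-$ whenever $x_i\in[0,3]$. By Lemma~\ref{lem:barrier}, $x_i<3$ on $[s,t]$ and $x_i<1$ on $[s+T,t]$. The symmetric statement holds for the value $1$. We call this the \emph{holding property}.

By continuity, flips do not accumulate, so we can prove (a) by induction on the flip times. Let bit $i$ flip at time $t$, and let $s$ be the time of its previous flip, or $0$ if there is none. By the holding property, a rule that makes this flip is faint at some $\tau\in(s,t)$. By induction, the state at time $\tau$ belongs to the run, and $i$ is its active bit. Had this state ended before $t$, it would have ended with a flip of $i$, which is impossible. So it lasts until $t$. As it has only one active bit, no other bit flips at $t$. This proves (a).

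The same argument shows that if a bit is not active in the current state, then no rule that changes it has been faint since its last flip. So (b) follows from the holding property.

For (c), suppose that the active bit $i$ has value $0$; the other case is symmetric. No rule $i:=0$ has a true guard, so $\vx\notin O^-$ while the state lasts. While a rule $i:=1$ is firm, we therefore have $\vx\in S_i^+$ whenever $x_i\le H$. By Lemma~\ref{lem:barrier}(b), $x_i$ would exceed $H-1$ after time $T$, so the bit has flipped by then.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:welfare}]
Fix an admissible window with upper end $m_+=M+w$. Take the market of Theorem~\ref{thm:pspace}, but with a large constant $H$ and $R=H+4$. It has $3d$ bidders, and its welfare and revenue are at most $Cd$ for a constant $C$. We always have $|x_o|\le R-1$. If the machine accepts, then eventually $x_o\ge R-5$, and otherwise $x_o<3$ at all times.

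Add $d$ \emph{observers}. Each has an item that it values at $1$ and that $o$ values at $1/m_+$, and a ladder on $[1,m_+]$ with a large constant density $\sigma$. While the observers' multipliers stay bounded away from $1$ from above, $o$ wins none of these items, and the utilities of the original bidders are unchanged. Put $s_0=(1-\alpha)\theta/m_+$. An observer with multiplier $1+y$ has utility
\[
u=s_0(R-x_o)-\alpha y-\tfrac12\sigma(1+\alpha)y^2 .
\]
Write $y=\tau y_0$, where $y_0=\sqrt{2s_0/(\sigma(1+\alpha))}$. Take $\sigma$ so large that $y_0\le s_0/4$ and $Ry_0<M-1$. Then
\[
R-x_o-2\max\{\tau,\tfrac14\}^2\ \le\ u/s_0\ \le\ R-x_o-\tau^2 .
\]
In all cases, $u\ge s_0/2$ for $\tau\le1/2$, and $u\le-s_0$ for $\tau\ge R$. If the machine accepts, then eventually $u\le-s_0$ for $\tau\ge3$. If it does not, then $u\ge s_0$ for $\tau\le\sqrt R/2$.

Discretize the ladders finely, and take $\delta$ much smaller than $s_0$, $y_0$, and $w$. As in Lemma~\ref{lem:barrier}, an observer cannot cross a band of width $y_0/8$ against the sign of its utility, or stay forever in a region where one of these bounds holds. So no observer can be the first bidder to leave its range: the observers keep $\tau>1/4$ and multipliers below $m_+$, and the original bidders behave as before. Eventually, $\tau\le4$ for all observers if the machine accepts, and $\tau\ge\sqrt R/4$ for all observers if it does not.

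The value and the payment of an observer both lie between $\sigma y-1$ and $m_+(\sigma y+2)$, allowing for the small errors. So in the two cases, welfare and revenue are eventually
\[
\text{at most }W=d\bigl(C+m_+(4\sigma y_0+2)\bigr),\qquad\text{or at least }d\bigl(\sigma y_0\sqrt R/4-1\bigr).
\]
As $\sigma\to\infty$ we have $\sigma y_0\to\infty$, and the ratio of these bounds tends to $\sqrt R/(16m_+)$. Choose $H$ so that this limit exceeds $F$, and then choose $\sigma$. All constants are independent of the input, and can be rounded to rational numbers as before.
\end{proof}

\end{document}
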